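\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title[CR singularities below the middle dimension]
{Flattening and convergence at CR singularities below the middle dimension}
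\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M\subset\C^m$ be a germ of a real-analytic submanifold of dimension
$n<m$, and suppose $n\le\max\{4(m-n),\frac{9}{10}(m-n)^{3/2}\}$. We prove that,
outside a set of germs of infinite codimension, $M$ can be mapped into $\R^n$
by a holomorphic map that is finite on its intrinsic complexification, and
every formal map from $M$ into a real-analytic set can be approximated by
convergent ones. In particular, formal equivalence implies biholomorphic
equivalence, with no restriction on the quadratic terms or on the dimension of
the complex tangent. The exponent $3/2$ is sharp for flattening and for
approximation: both fail, stably under perturbation, when
$n\ge30(m-n)^{3/2}$. For one-dimensional complex tangents the critical exponent
is $2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M\subset\C^m$ be a real-analytic submanifold of dimension $n<m$ through
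the origin, and put
\begin{equation*}
c=m-n.
\end{equation*}
As a germ, $M=F(\R^n)$ for a real-analytic immersion $F$ with $F(0)=0$. We use
the same letter for its holomorphic extension $F\colon(\C^n,0)\to(\C^m,0)$. The
space $T^{0,1}_{F(x)}M$ of antiholomorphic tangent vectors has the same
dimension as the kernel of the complex matrix $DF(x)$. If $DF$ has generic rank
$n$, then $M$ is totally real off a proper subvariety, whose points are the
\emph{CR singularities} of $M$. In the language of
Lebl--Noell--Ravisankar~\cite{LNR}, such an $M$ is a \emph{CR image} of $\R^n$.
The singularities can be removed by a small perturbation of $F$ when $n<2c+2$,
but not in general otherwise; see \cite[Section 5]{LNR}.

The paper \cite{LNR} asks, in codimension two, for the higher-order invariants
of a CR image. The main issue in any problem of this kind is whether there are
invariants beyond the formal ones. For $m=n$ there are: Moser and
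Webster~\cite{MW} found hyperbolic surfaces in $\C^2$ that can be flattened
formally but not holomorphically. We study what happens for $m>n$ through the
following properties.

\begin{defn}
Let $M=F(\R^n)$ be a germ as above.
\begin{enumerate}[(i)]
\item $M$ is \emph{finitely flattenable} if there is a holomorphic
$\Phi\colon(\C^m,0)\to(\C^n,0)$ such that $\Phi(M)\subset\R^n$ and
$\Phi\circ F$ is a finite map.
\item $M$ has the \emph{approximation property} if, for every germ $M'$ of a
real-analytic set in any $\C^{m'}$, every formal holomorphic map $H$ sending
$M$ into $M'$, and every $k$, some convergent map sends $M$ into $M'$ and has
the same $k$-jet as $H$.
\item $M$ has the \emph{interpolation property} if there is a $k$ such that
every real-valued real-analytic germ on $M$ vanishing to order $k$ at $0$ is
the real part of a holomorphic germ on $\C^m$.
\end{enumerate}
\end{defn}

Here $H$ sends $M$ into $M'$ if $\rho(H\circ F,\overline{H\circ F})=0$ for all
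real-analytic $\rho$ vanishing on $M'$. The approximation property implies that
every real-analytic submanifold formally equivalent to $M$ is biholomorphic
to~$M$.

Let $J^k$ be the real vector space of $k$-jets of maps $(\R^n,0)\to(\C^m,0)$.
A property holds \emph{outside codimension $\kappa$} if, for some $k$, it holds
for every immersion $F$ whose $k$-jet avoids a certain real-algebraic subset of
$J^k$ of codimension at least $\kappa$. Following Tougeron~\cite{Tougeron}, it
holds \emph{in general} if this is so for every $\kappa$. Such a property holds
for generic extensions of any given jet, however degenerate. By Thom's
transversality theorem, it also holds at every point of a generic embedding of
a compact manifold.

Our main result is that all three properties hold in general when
\begin{equation}\label{eq:range}
n\le\max\Bigl\{4c,\ \tfrac{9}{10}\,c^{3/2}\Bigr\}.
\end{equation}
See Theorem~\ref{thm:general}. In this range, therefore, a CR singularity in
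general has no biholomorphic invariants other than the formal ones. The range
contains all $m>n$ when $n\le4$, and for large $n$ it omits only a strip of
width about $n^{2/3}$ next to $m=n$. Among germs with $\dim T_0^{0,1}M\le r$,
it is enough that $2rn\le c^2$. With no condition on the dimensions, the
properties hold outside a codimension at least as large as the right side of
\eqref{eq:range}.

Next we show that the exponents cannot be improved. If
\begin{equation*}
n\ge30\,c^{3/2},
\end{equation*}
there is an embedding all of whose small perturbations have points where the
three properties fail. The same happens with one-dimensional complex tangents
once $n$ exceeds a constant times $c^2\log(c+1)$. See Theorem~\ref{thm:sharp}.
The formal maps in these examples are embeddings into larger manifolds. We do
not know whether formal equivalence still implies biholomorphic equivalence in
general in these dimensions.

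The proof of the main result is algebraic and involves no estimates. The fibers
of $F$ and of its conjugate generate an equivalence relation on $\C^n$, whose
classes we treat as schemes. In Section~\ref{sec:trees} we show that $M$ is
finitely flattenable if the classes of the nonzero points are trees of bounded
size. Section~\ref{sec:approx} then reduces the approximation property to
Artin's theorem. In Section~\ref{sec:general} we count trees. Each edge costs
$c$ conditions, while nonreduced trees with $\ell$ edges have $O(\ell^3)$
moduli, and balancing these two quantities gives the exponent $3/2$.

The study of CR singularities goes back to Bishop~\cite{Bishop}. For
convergence and divergence when $m=n$, see Moser--Webster~\cite{MW},
Gong~\cite{Gong}, and Huang--Yin~\cite{HY}. For flattening, see also
Huang--Yin~\cite{HYflat}, Fang--Huang~\cite{FH}, and Lamel--Lebl~\cite{LL}.
Singular Levi-flat hypersurfaces containing a CR image appear in
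Lebl--Minor--Shroff--Son--Zhang~\cite{LMSSZ}. The approximation property for CR
submanifolds was studied by Meylan--Mir--Zaitsev~\cite{MMZ}; see
Mir~\cite{Mir}. For $m>n$, formal normal forms were found by
Harris~\cite{Harris}, Beloshapka~\cite{Beloshapka}, and Coffman. The closest
earlier result is Coffman's theorem~\cite{Coffman06} that a singularity with a
one-dimensional complex tangent and nondegenerate quadratic terms is
biholomorphic to a fixed quadric. Coffman treated further particular
singularities and their unfoldings in \cite{Coffman04,Coffman3,Coffman10}. See
Gong--Stolovitch~\cite[Section 9]{GS} for a recent account.

\section{Ideals contained in one of two subrings}\label{sec:algebra}

We begin with commutative algebra. A \emph{triple} $(R,S,T)$ consists of an
algebra $R$ over an algebraically closed field $\K$ and two Noetherian
subalgebras $S$ and $T$ containing $1$, over each of which $R$ is a finite
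module. All residue fields at maximal ideals will equal $\K$. A quotient of
$R$, with the images of $S$ and $T$, is again a triple.

A \emph{leaf} is a nonzero ideal of $R$ that is contained in $S$ or in $T$. The
largest ideal of $R$ contained in $S$ is the conductor
$\operatorname{Ann}_S(R/S)$, whose formation commutes with flat extensions of
$S$. An ideal $I\subset R$ is \emph{saturated} if $I=(I\cap S)R=(I\cap T)R$. It
is \emph{accessible} from a maximal ideal $\fn$ if there are ideals
$\fn=I_1\supset\dots\supset I_\ell=I$ such that, for each $j<\ell$,
\begin{equation*}
I_j\subset S+I_{j+1}\qquad\text{or}\qquad I_j\subset T+I_{j+1}.
\end{equation*}

For a finite-dimensional triple put
\begin{equation*}
\chi(R)=\dim S+\dim T-\dim R.
\end{equation*}
We will use the following \emph{growth procedure}. Start with $I_1=\fn$. If
$I_j$ is not saturated, choose an ideal $I_{j+1}\subset I_j$ of codimension one
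in $I_j$ that contains $I_j\cap S$ or $I_j\cap T$. Say it contains $I_j\cap S$.
In passing from $R/I_j$ to $R/I_{j+1}$, the image of $S$ keeps its dimension.
Either the image of $T$ does too, and $\chi$ drops by one, or else
$I_j\subset T+I_{j+1}$, and $\chi$ is unchanged. Thus $\chi(R/I_j)\le1$ for all
$j$, and $I_j$ is accessible from $\fn$ if $\chi(R/I_j)=1$.

\begin{lemma}\label{lem:leaf}
Let $(R,S,T)$ be a triple of nonzero complete semilocal $\C$-algebras. Suppose
that for every maximal ideal $\fn$ of $R$ there is a saturated ideal that is
accessible from $\fn$ and lies in the Jacobson radical of $R$. Then $R$ has a
leaf.
\end{lemma}

The proof needs two preliminary facts. The second resembles a theorem of
It\^o~\cite{Ito} on finite groups that are products of two abelian subgroups.

\begin{lemma}\label{lem:module}
Let $I$ be accessible from $\fn$, and let $V$ be an $R$-module with $IV=0$. Let
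$V_1$ be an $S$-submodule and $V_2$ a $T$-submodule with $RV_1=RV_2=V$. Then:
\begin{enumerate}[(i)]
\item $V=V_1+V_2$.
\item $V=(V_1\cap V_2)+\fn V$.
\item If $V\ne0$, then $V_1$ or $V_2$ contains a nonzero $R$-submodule.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\ell$. If $\ell=1$, then $R$ acts through $\K$, so
$V_1=V_2=V$. Otherwise let $\fa=I_{\ell-1}$, and say $\fa\subset S+I$. Then
$\fa V=\fa V_1\subset V_1$. Apply the induction hypothesis to $V/\fa V$. This
gives (i). An element common to the images of $V_1$ and $V_2$ has a
representative in $V_2$, and that representative lies in $V_1+\fa V=V_1$. As
$\fa\subset\fn$, we get (ii). For (iii), take $\fa V$ if it is nonzero, and use
the induction hypothesis if it is zero.
\end{proof}

\begin{lemma}\label{lem:finite}
A nonzero finite-dimensional triple with $R=S+T$ has a leaf.
\end{lemma}

\begin{proof}
In a nonzero quotient of $R$, the number $\chi$ is the dimension of the
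intersection of the two subalgebras, so it is at least $1$. Hence the growth
procedure ends at a proper ideal $I$ that is saturated and accessible. Put
$\fb=I\cap S$ and $\fc=I\cap T$, so that $I^j=\fb^jR=\fc^jR$. For large $j$ we
have $\fb^j=eS$ and $\fc^j=e'T$ with idempotents $e$ and $e'$. Since
$eR=e'R\ne R$, we get $e=e'\ne1$. Let $j\ge0$ be the largest integer with
$V=(1-e)I^j\ne0$. Apply Lemma~\ref{lem:module}(iii) with
$V_1=(1-e)\fb^j\subset S$ and $V_2=(1-e)\fc^j\subset T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:leaf}]
Fix $\fn$, let $I$ be the corresponding ideal, and put $\fb=I\cap S$ and
$\fc=I\cap T$. Lemma~\ref{lem:module}(i) for $V=I^j/I^{j+1}$ gives
$I^j=\fb^j+\fc^j+I^{j+1}$. The ideals $\fb$ and $\fc$ lie in the Jacobson
radicals of $S$ and $T$, so iteration and completeness give
\begin{equation*}
I^j=\fb^j+\fc^j\qquad(j\ge0).
\end{equation*}
In particular $R=S+T$. By Lemma~\ref{lem:module}(ii) for $V=I/I^2$, each
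element of $I$ is congruent modulo $\fn I$ to some $u\in\fb$ for which there is
$v\in\fc$ with $u-v\in I^2$. Write $u-v=u'+v'$ with $u'\in\fb^2$ and
$v'\in\fc^2$. Then $u-u'=v+v'\in\fb\cap\fc$. Hence $I=(\fb\cap\fc)+\fn I$, and
$\fb\cap\fc$ generates $IR_\fn$ by Nakayama's lemma.

An accessible ideal has finite colength in all our applications, and we include
this in the meaning of the word. Letting $\fn$ vary, we thus find finitely many
elements of $S\cap T$ in the Jacobson radical that generate an ideal of finite
colength in $R$. Let $d$ be the Krull dimension of $R$. Then $d$ generic linear
combinations $t_1,\dots,t_d$ of these elements have the same property. The
resulting homomorphism $\Lambda=\C[[t_1,\dots,t_d]]\to R$ is finite, is
injective for reasons of dimension, and has image in $S\cap T$.

Let $\K$ be an algebraic closure of the fraction field of $\Lambda$. It is flat
over $\Lambda$. Tensoring with $\K$ gives a nonzero finite-dimensional triple
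to which Lemma~\ref{lem:finite} applies. One of its two conductors is therefore
nonzero, and by flatness so is the corresponding conductor of $R$.
\end{proof}

\begin{example}\label{ex:nilpotent}
Let $R=\C[[x,y]]/(y^2)$, $S=\C[[x]]$, and $T=\C[[x+y]]$. As
$\varphi(x+y)=\varphi(x)+y\varphi'(x)$, we have $R=S+T$ and $S\cap T=\C$, and
there is no leaf. Both inclusions are bijective on points. So the nilpotents
alone can impose a differential equation on the common elements of $S$ and $T$.
For related phenomena, see Koll\'ar~\cite{Kollar}.
\end{example}

\section{Flattening CR images}\label{sec:trees}

For $u\in A=\C\{x_1,\dots,x_n\}$, let $\bar u$ be the series with conjugate
coefficients. Let $\fm$ be the maximal ideal of $A$, and put
\begin{equation*}
B=F^*\C\{z_1,\dots,z_m\},\qquad \bar B=\bar F^*\C\{z_1,\dots,z_m\}.
\end{equation*}
These are the restrictions to $M$ of holomorphic and of antiholomorphic
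functions. If $F$ is finite, then $(A,B,\bar B)$ is a triple. As in \cite{MW},
flattening $M$ means finding elements of $B\cap\bar B$. We find them using a
scheme-theoretic form of the Segre sets of
Baouendi--Ebenfelt--Rothschild~\cite{BER}.

Let $f$ and $g$ be holomorphic maps from an open subset of $\C^n$ to $\C^m$.
Unless we say otherwise, $(f,g)=(F,\bar F)$. A finite subscheme $Z$ gives a
triple $(\sO_Z,S_Z,T_Z)$, where $S_Z$ and $T_Z$ are generated by the components
of $f$ and of $g$. We write $\chi(Z)=\chi(\sO_Z)$. If $Z$ is reduced, this is
the Euler characteristic of the bipartite graph that has an edge from $f(p)$ to
$g(p)$ for each $p\in Z$.

A \emph{flag} of length $\ell$ is a chain $Z_1\subset\dots\subset Z_\ell$ with
$\dim\sO_{Z_j}=j$. We let $p_1$ be the point $Z_1$, and $p_j$ the point at
which $Z_j$ differs from $Z_{j-1}$. The flag is a \emph{tree} if $\chi(Z_j)=1$
for all $j$. It is a \emph{cycle} if $\chi(Z_j)=1$ for $j<\ell$ and
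$\chi(Z_\ell)=0$. Each step of a tree or a cycle leaves $\dim S$ or $\dim T$
unchanged. In terms of scheme-theoretic images and preimages,
\begin{equation}\label{eq:step}
Z_{j+1}\subset f^{-1}(f(Z_j))\qquad\text{or}\qquad
Z_{j+1}\subset g^{-1}(g(Z_j)).
\end{equation}

\begin{defn}\label{def:admissible}
Fix $N\ge1$. An \emph{obstruction} is a flag of length $\ell\le N+1$ such that:
\begin{enumerate}[(a)]
\item for each $j\ge2$ there is $i<j$ with $f(p_i)=f(p_j)$ or $g(p_i)=g(p_j)$;
\item $\chi(Z_j)\le1$ for all $j$;
\item $\ell=N+1$ or $\chi(Z_\ell)\le0$.
\end{enumerate}
The germ $F$ is \emph{$N$-admissible} if it is finite and there is a
neighborhood $W$ of $0\in\C^n$ such that every obstruction in $W$ is supported
at $0$.
\end{defn}

Since $\chi$ changes by at most one at each step, an obstruction either is a
tree of length $N+1$ or begins with a cycle. Admissibility puts no restriction
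on the flags supported at the origin.

\begin{thm}\label{thm:criterion}
If $F$ is $N$-admissible for some $N$, then $M$ is finitely flattenable and has
the interpolation property.
\end{thm}

We remove leaves one at a time. Each step is a gluing along a conductor, as in
Ferrand~\cite{Ferrand}, and the next lemma says that we can always take another
step.

\begin{lemma}\label{lem:quotient}
Let $F$ be $N$-admissible. Then every quotient $A/J$ of positive Krull
dimension has a leaf.
\end{lemma}

\begin{proof}
Suppose not. Let $Y$ be the complex subspace defined by $J$ in a small ball
$U$, on whose closure $f$ and $g$ vanish only at $0$. Over a small neighborhood
$V$ of $0\in\C^m$, the maps $f|_U$ and $g|_U$ are finite and proper. The
conductor of $f_*\sO_Y$ into the image of $\sO_V$ is a coherent sheaf with zero
stalk at $0$. After shrinking $V$ it vanishes identically, and likewise for
$g$.

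Call two points of $U$ \emph{linked} if they have the same image under $f$ or
under $g$. Choose $x\in Y\setminus\{0\}$ so close to $0$ that all points within
$N$ links of $x$ lie in $W\cap f^{-1}(V)\cap g^{-1}(V)$. Starting from
$Z_1=\{x\}$, build a flag satisfying \eqref{eq:step} for as long as possible.
As in the growth procedure, $\chi$ does not increase. No initial segment is an
obstruction. So we obtain a tree of length at most $N$ whose last member $Z$
satisfies $Z=f^{-1}(f(Z))=g^{-1}(g(Z))$. Its support $E$ is the set of all
points joined to $x$ by a sequence of links. In the same way, each $p\in E$ is
the first member of a tree whose last member has these properties and has
support $E$.

Let $R=\prod_{p\in E\cap Y}\widehat\sO_{Y,p}$. Let $S$ and $T$ be the images in
$R$ of $\prod_{q\in f(E)}\widehat\sO_{\C^m,q}$ and
$\prod_{q\in g(E)}\widehat\sO_{\C^m,q}$. The trees just constructed give ideals
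of $R$ as required in Lemma~\ref{lem:leaf}, because being saturated and being
accessible pass to quotients. So $R$ has a leaf. But $E$ is a union of fibers
of $f$, so $R$ is the product of the completed stalks of $f_*\sO_Y$ at the
points of $f(E)$. Hence the conductor of $R$ into $S$ is zero. The same holds
for $T$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We claim the following for every nonzero quotient $(R,S,T)$ of $(A,B,\bar B)$:
the space $S+T$ contains a power of the maximal ideal, and finitely many
nonunits in $S\cap T$ generate an ideal of finite colength in $R$. This is
trivial if $R$ has Krull dimension zero. By Noetherian induction we may assume
it for all nonzero proper quotients of $R$.

By Lemma~\ref{lem:quotient} there is a leaf $\fa$, say $\fa\subset S$. We may
take $\fa\ne R$, replacing it by the maximal ideal if necessary. The first
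assertion for $R$ follows from that for $R/\fa$. For the second, take the
elements given by the claim for $R/\fa$ and lift them to
$t_1,\dots,t_s\in T$. They lie in $S+\fa=S$. Generators $t_{s+1},\dots,t_h$ of
the ideal $\fa\cap T$ of $T$ also lie in $S\cap T$. By lying over for the
finite extension $T/(\fa\cap T)\subset R/\fa$, a prime of $T$ containing
$t_1,\dots,t_h$ is the contraction of a prime of $R$ containing $\fa$ and
$t_1,\dots,t_s$. It is therefore maximal. Since $R$ is finite over $T$, the
ideal $(t_1,\dots,t_h)R$ has finite colength. This proves the claim.

Now take $R=A$. The ring $B\cap\bar B$ is closed under conjugation, so we may
replace the $t_j$ by their real and imaginary parts. Then $n$ generic real
linear combinations of them define a finite map with real coefficients, and
this map has the form $\Phi\circ F$. Finally, $\fm^k\subset B+\bar B$ for some
$k$. If $u=\varphi\circ F+\psi\circ\bar F$ is real on $\R^n$, then
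$u=\Re\bigl((\varphi+\bar\psi)\circ F\bigr)$ there.
\end{proof}

\section{Approximating formal maps}\label{sec:approx}

Artin's theorem~\cite{Artin} states that if $\Theta(t,y)$ is a finite system of
convergent real power series and $y(t)$ is a formal solution of
$\Theta(t,y(t))=0$ with $y(0)=0$, then there are convergent solutions agreeing
with $y(t)$ to any given order. It does not apply directly to a formal map $H$,
because $H$ and $\bar H$ depend on different variables. A finite flattening
supplies variables common to both.

\begin{prop}\label{prop:approx}
A finitely flattenable germ has the approximation property.
\end{prop}

\begin{proof}
Let $t=\Phi\circ F$. As $A$ is finite over $\C\{t\}$, so is
$B=\C\{z\}/\ker F^*$. Choose $b_0=1,b_1,\dots,b_s\in\C\{z\}$ representing
module generators, and let $\kappa_1,\dots,\kappa_h$ generate $\ker F^*$. Let
$H$ be a formal map sending $M$ into $M'$. Passing to completions, we can write
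\begin{equation}\label{eq:H}
H=\sum_j\bigl(h_j+u_j(\Phi)+iv_j(\Phi)\bigr)b_j+\sum_lG_l\kappa_l.
\end{equation}
Here the $h_j$ are constant vectors, $u_j(t)$ and $v_j(t)$ are real
vector-valued formal series vanishing at $0$, and the $G_l(z)$ are
vector-valued formal series.

Treat $u$ and $v$ as real variables, and put
$\Psi(x,u,v)=\sum_j(h_j+u_j+iv_j)b_j(F(x))$. Then $\Psi(0)=H(0)$. Let $\rho$ be
a vector of real generators of the ideal of $M'$. Since $t$ is finite and real,
$\R\{x\}$ is a free $\R\{t\}$-module with a finite basis $a_1,\dots,a_q$. The
same elements form a basis of $\R[[x]]$ over $\R[[t]]$, and of $\R\{x,u,v\}$
over $\R\{t,u,v\}$. Thus
\begin{equation*}
\rho(\Psi,\bar\Psi)=\sum_{l=1}^q a_l(x)\,\Theta_l\bigl(t(x),u,v\bigr)
\end{equation*}
with convergent $\Theta_l$. A map of the form \eqref{eq:H} sends $M$ into $M'$
if and only if $\Theta_l(t,u(t),v(t))=0$ for all $l$. Replace $u$ and $v$ by
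convergent solutions that agree with them to order $k$, and replace each $G_l$
by its Taylor polynomial of degree $k$. Then \eqref{eq:H} gives the required
map.
\end{proof}

\section{Flattening and convergence in general}\label{sec:general}

Define
\begin{equation*}
\beta(c)=\max_{N\ge4}\Bigl\{N(c+1)-\binom N3\Bigr\},
\end{equation*}
where $N$ runs over integers. The choice $N=4$ gives $\beta(c)\ge4c$. For
$c\ge5$, the choice $N=\lceil\sqrt{2c}\,\rceil$ and the inequality
$\binom N3\le(N-1)^3/6$ give $\beta(c)\ge\frac{2\sqrt2}{3}c^{3/2}$. So
\eqref{eq:range} implies $n\le\beta(c)$.

\begin{thm}\label{thm:general}
Consider germs $M\subset\C^m$ of real-analytic submanifolds of dimension $n$,
where $c=m-n\ge1$. Finite flattenability, the approximation property, and the
interpolation property all hold
\begin{enumerate}[(i)]
\item in general, if $n\le\beta(c)$;
\item in general among the germs with $\dim T_0^{0,1}M\le r$, if $r\ge1$ and
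$2rn\le c^2$;
\item outside codimension $\beta(c)$, for every $n$.
\end{enumerate}
\end{thm}

Approximating a formal equivalence to order at least one gives the following.

\begin{cor}
If $n\le\beta(m-n)$, then the following holds for $M$ in general. Every
real-analytic submanifold formally equivalent to $M$ is biholomorphic to $M$,
and each jet of a formal equivalence is the jet of a biholomorphic one.
\end{cor}

To prove the theorem we count obstructions. The flags of length $\ell$ in
$\C^n$ form an algebraic variety, the flag Hilbert scheme, and the map
$(p_1,\dots,p_\ell)$ from it to $(\C^n)^\ell$ is proper. A \emph{marked flag}
is a flag together with a pair $f,g\in(\sO_{Z_\ell})^m$. Marked flags form a
vector bundle of rank $2m\ell$, in which trees and cycles form constructible
subsets. The \emph{expected dimension} of such a subset is its dimension minus
$2m\ell$.

A marked flag has \emph{corank at most $r$} if each local factor of
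$\sO_{Z_\ell}$ is generated by $r$ elements as an algebra over $S_{Z_\ell}$,
and also by $r$ elements over $T_{Z_\ell}$. This condition passes to initial
segments. It holds if $f$ and $g$ are restrictions of maps whose derivatives
have kernels of dimension at most $r$ at all the $p_j$.

\begin{lemma}\label{lem:count}
There is an $N$ such that the trees of length $N+1$ have expected dimension at
most $n-\beta(c)$, and the cycles of each length at most $N+1$ have expected
dimension at most $0$. For trees and cycles of corank at most $r$, the same
holds, for another $N$, with $c^2/(2r)$ in place of $\beta(c)$.
\end{lemma}

The cubic term in $\beta$ reflects the known cubic growth of the number of
moduli of finite algebras; see Poonen~\cite{Poonen}.

\begin{proof}
Fix a marked tree of length $i$, with last member $Z$ and triple $(R,S,T)$. Let
$\nu$ be the dimension of the nilradical of $R$, so $\nu\le i-1$. We count the
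extensions $(Z',f',g')$ of length $i+1$ that leave $\dim S$ unchanged. Those
that leave $\dim T$ unchanged are counted in the same way.

Suppose first that $Z'$ is $Z$ together with a new point $p$. Then $f'(p)$ is
one of the finitely many values of $f$ on $Z$, so $(Z',f')$ depends on $n$
parameters.

Suppose next that $Z'$ thickens $Z$ at a point $p$. Then $f'$ makes
$\sO_{Z'}$ an $S$-algebra, and hence a quotient of $S[x_1,\dots,x_n]$. Let $J$
be the kernel of $S[x]\to R$, and let $\fn\supset J$ be the maximal ideal given
by $p$. The pair $(Z',f')$ is determined by the kernel of $S[x]\to\sO_{Z'}$,
which corresponds to a hyperplane in $J/\fn J$. So it depends on at most
$n+\mu-1$ parameters, where
\begin{equation*}
\mu=\dim(J/\fn J)-n.
\end{equation*}
To estimate $\mu$, we may replace $R$ by its local factor $R_p$, and $S$ by its
local factor $S_q$ at $q=f(p)$. Adjoining a redundant algebra generator adds
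one variable and one minimal relation. Hence $\mu$ can be computed from any
generators of $R_p$ over $S_q$.

Put $\nu_p=\dim R_p-1$. Let $S_0$ be the image of $S_q$ in $R_p$. Take a
shortest list $y_1,\dots,y_a$ of generators of $R_p$ over $S_0$, and put
$S_j=S_0[y_1,\dots,y_j]$. The kernel of $S_q\to S_0$ consists of nilpotents of
$R$ with zero component in $R_p$, so its dimension is at most $\nu-\nu_p$. For
an indeterminate $y$, the kernel of $S_j[y]\to S_{j+1}$ is a submodule of a
free $\C[y]$-module of rank $\dim S_j$, so it has at most $\dim S_j$
generators. Therefore
\begin{equation}\label{eq:mu}
\mu\le\nu-\nu_p+\sum_{j=0}^{a-1}(\dim S_j-1)\le\nu-\nu_p+\binom{\nu_p}2,
\end{equation}
because the numbers $\dim S_j-1$ in the sum are distinct and less than $\nu_p$.
If the corank is at most $r$, then $a\le r$, and the first inequality gives
$\mu\le r\nu$.

Define the \emph{excess} of a step to be $0$ for a new point and $\mu-1$ for a
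thickening. Given $(Z',f')$, the map $g'$ depends on $m$ parameters. If
$\dim T$ is also to be unchanged, then $g'$ depends on at most $\nu$
parameters. Indeed, for a new point there are finitely many choices, and for a
thickening two choices differ by a derivation of $T$ at the point $g(p)$.

Let $\delta_j$ be the largest possible total excess of the first $j$ steps.
Trees of length one have expected dimension $n$. Partition the trees and cycles
according to the type and excess of each step, and add up fiber dimensions. We
find that, in length $j+1$, the expected dimension is at most
\begin{equation}\label{eq:expected}
n-jc+\delta_j\quad\text{for trees},\qquad
\delta_j+j-1-(j+1)c\quad\text{for cycles}.
\end{equation}

The first three thickenings start from $\nu=0,1,2$, so by \eqref{eq:mu} their
excesses are at most $-1,0,1$. If the first four steps are all thickenings,
then $\nu_p=\nu$ throughout, and the excesses are at most $-1,-1,0,2$. Thus
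$\delta_j\le0$ for $j\le4$. At step $i$, either $\nu_p=\nu=i-1$ or
$\nu\le i-2$, and in both cases \eqref{eq:mu} gives $\mu\le\binom{i-1}2$. By
induction,
\begin{equation*}
\delta_j\le\binom j3-j\qquad(j\ge4).
\end{equation*}
Let $N\ge4$ be the least integer attaining $\beta(c)$. The bound for trees
follows from \eqref{eq:expected}, as does the bound for cycles with $j\le4$. If
$N\ge5$, then minimality gives $\binom{N-1}2\le c$. So for $5\le j\le N$ we
have $\delta_j+j-1\le\frac j3\binom{j-1}2\le jc/3$, which gives the bound for
the remaining cycles.

In corank at most $r$, the first step has excess at most $0$, and step $i\ge2$
has excess at most $r(i-1)-1$. Take $N=\lceil c/r\rceil$. For $j\le N$ we get
$\delta_j+j-1\le r\binom j2\le jc/2$, and both bounds follow from
\eqref{eq:expected}.
\end{proof}

\begin{lemma}\label{lem:ideal}
Fix $N$ and $\ell\le N+1$. Near the origin of $(\C^n)^\ell$, the tuples
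$(p_1,\dots,p_\ell)$ of obstructions form the zero set of an ideal
$\mathcal I_\ell(F)$. This ideal is generated by finitely many convergent
series, whose coefficients are universal polynomials in the Taylor coefficients
of $F$ and $\bar F$.
\end{lemma}

\begin{proof}
For $p=(p_1,\dots,p_\ell)$, the $n$ polynomials
$\prod_{j=1}^\ell(x_i-p_{j,i})$ vanish on every flag with tuple $p$. Let $f_p$
and $g_p$ be the remainders of $f$ and $g$ under Weierstrass division by these
polynomials. They have degree less than $\ell$ in each $x_i$, and their
coefficients are holomorphic in $p$. In the remainder of $x^\alpha$, the
coefficient of $x^{\alpha'}$ is homogeneous of degree $|\alpha|-|\alpha'|$ in
$p$. So each Taylor coefficient of $f_p$ is a linear form in finitely many
Taylor coefficients of $f$, and similarly for $g_p$.

Conditions (a)--(c) of Definition~\ref{def:admissible} are Zariski closed on
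marked flags, since $\dim S_Z$ and $\dim T_Z$ are ranks of matrices. Consider
the set of $(p,P,Q)$, with $P$ and $Q$ polynomial maps of degree less than
$\ell$ in each variable, such that $(P,Q)$ has an obstruction with tuple $p$.
By properness this set is algebraic. Substitute $(p,f_p,g_p)$ into its
equations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $N$ from Lemma~\ref{lem:count}. By Theorem~\ref{thm:criterion} and
Proposition~\ref{prop:approx}, it is enough to prove the statements for
$N$-admissibility. We treat (i) and (ii) together. In case (ii) we consider only
jets with $\dim\ker DF(0)\le r$, which is a Zariski-open condition, and only
flags of corank at most $r$.

First, every $k$-jet $F_0$ with $k\ge1$ has an admissible extension. Let
$\mathcal P$ be the complex affine space of pairs $(f,g)$ of polynomial maps of
degree at most $k+N+1$ with $k$-jets $F_0$ and $\bar F_0$. Let
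$Z\subset\C^n\setminus\{0\}$ have length at most $N+1$. The polynomials of
degree at most $N$ map onto $\sO_Z$. So do their products with $\lambda^{k+1}$,
where $\lambda$ is a linear form without zeros on $Z$. Hence the restriction
map $\mathcal P\to(\sO_Z)^{2m}$ is onto.

By Lemma~\ref{lem:count}, the pairs consisting of an element of $\mathcal P$
and one of its trees of length $N+1$, or cycles of length at most $N+1$, in
$\C^n\setminus\{0\}$ form a set of dimension at most $\dim\mathcal P$. So a
generic element of $\mathcal P$ has only finitely many such trees and cycles.
As $n<m$, a generic element also has $f^{-1}(0)=g^{-1}(0)=\{0\}$. The pairs
$(F,\bar F)$ are Zariski dense in $\mathcal P$, so one of them has both
properties. Let $W$ be a neighborhood of $0$ that misses its finitely many
trees and cycles. In case (ii), take $W$ so small that the kernels of $DF$ and
$D\bar F$ have dimension at most $r$ on $W$. By condition (a), an obstruction
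in $W$ has either all $p_j=0$ or all $p_j\ne0$, and the second case has been
excluded. Thus $F$ is admissible.

Next, $F$ is admissible exactly when the ideals $(F_1,\dots,F_m)$ and
$\mathcal I_\ell(F)$ all have finite colength. Let $\Sigma_d$ be the set of
germs for which one of them has colength greater than $d$. By Nakayama's lemma,
this can be tested modulo the $(d+1)$st power of the maximal ideal. It is
therefore a rank condition, and $\Sigma_d$ is given by real polynomial
equations in finitely many Taylor coefficients. The sets $\Sigma_d$ decrease.
Suppose that their codimensions, among the jets under consideration, were
eventually equal to some $\kappa$. Then for large $d$ each irreducible
component of $\Sigma_{d+1}$ of codimension $\kappa$ would be a component of
$\Sigma_d$. So some component would lie in every $\Sigma_d$, and there would be
a jet with no admissible extension. This contradiction proves (i) and (ii).

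For (iii) we may assume $n>\beta(c)$. Suppose that $F$ has no obstruction
supported at $0$. Then $F$ is finite, since otherwise the scheme $F^{-1}(0)$
would contain a flag of length $N+1$ at $0$, and that flag would be an
obstruction. By Lemma~\ref{lem:ideal} there are no obstructions near $0$, so
$F$ is admissible. Whether there is an obstruction supported at $0$ depends
only on the $N$-jets of $f$ and $g$, and not on their constant terms. By
translation invariance, requiring $p_1=0$ lowers the bounds of
Lemma~\ref{lem:count} by $n$. So the pairs of jets with such an obstruction lie
in a complex algebraic set of codimension at least
$\min\{\beta(c),n\}=\beta(c)$. Its intersection with the real form
$\{g=\bar f\}$ has real codimension at least $\beta(c)$.
\end{proof}

\begin{example}
Admissibility can sometimes be read off from the quadratic terms. Use
coordinates $(\zeta,v)\in\C\times\R^{n-2}$, and let
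$F=(\zeta,\,v+O(2),\,\rho_1,\dots,\rho_{c+1})$ with $\rho_j=O(2)$. Suppose that
$\zeta^2$ and the quadratic parts of the $\rho_j|_{v=0}$ span all quadratic
forms in $\zeta$ and $\bar\zeta$. The nondegenerate singularities of
\cite{Coffman06} are of this kind. By Nakayama's lemma the ideal
$I=(v,\zeta^2,\zeta\bar\zeta,\bar\zeta^2)$ is saturated, so by \eqref{eq:step}
every tree or cycle at $0$ lies in the scheme it defines. That scheme has
length $3$, and $A=B+\bar B+I$. So for $N=3$ there is no obstruction at $0$,
and $M$ has all three properties, for any $m>n$.
\end{example}

\begin{example}
An exceptional set is needed even for surfaces in $\C^3$. Gong~\cite{Gong}
found a hyperbolic surface in $\C^2$ that is formally but not holomorphically
equivalent to a quadric. Place both surfaces in $\C^2\times\{0\}\subset\C^3$. A
biholomorphism between them would preserve their intrinsic complexification
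$\C^2\times\{0\}$, so there is none.
\end{example}

\section{Stable failure of flattening and approximation}\label{sec:sharp}

When $n$ is large compared with $c$, the behavior of
Example~\ref{ex:nilpotent} occurs along a stratum of CR singularities and
cannot be perturbed away.

\begin{thm}\label{thm:sharp}
Let $c=m-n\ge1$, and suppose that one of the following holds:
\begin{enumerate}[(a)]
\item $n\ge30\,c^{3/2}$;
\item $n\ge(c+2)2^w$ for a positive integer $w$ with $2^w\ge3w(c+1)$.
\end{enumerate}
Then there are an integer $k$ and a real-analytic embedding $F_0$ of a closed
ball in $\R^n$ into $\C^m$ with the following property. For every real-analytic
$F$ sufficiently $C^k$-close to $F_0$, the image of $F$ has points at which
finite flattenability, the approximation property, and the interpolation
property all fail. In case (a), they fail for all germs with $k$-jet in a
certain submanifold of $J^k$ of codimension at most $30c^{3/2}$. In case (b),
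all complex tangents of the image have dimension at most one.
\end{thm}

For the least $w$ in (b) we have $(c+2)2^w=O(c^2\log(c+1))$. So parts (i) and
(iii) of Theorem~\ref{thm:general} are sharp up to a constant factor, and part
(ii) with $r=1$ is sharp up to a logarithmic factor.

We use the notation $A,B,\bar B,\fm$ at any point of $\R^n$, and we translate
jets to the origin in both source and target. For $K\ge1$, call a point
\emph{$K$-nonflat} if
\begin{equation}\label{eq:nonflat}
A\ne B+\bar B+\fm^{K+1}\qquad\text{and}\qquad
\bar B\cap(B+\fm^{K+1})\subset\C+\fm^2
\end{equation}
there. This is a condition on the $K$-jet of $F$.

\begin{lemma}\label{lem:euler}
Suppose that $F$ is finite at $0$ and that $0$ lies on a regular real-analytic
arc $\gamma\subset\R^n$ of $K$-nonflat points. Then $M$ has none of the three
properties at $0$. Approximation fails even for a target $M'$ that is a
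submanifold.
\end{lemma}

\begin{proof}
By the second condition in \eqref{eq:nonflat}, every element of $B\cap\bar B$
is constant on $\gamma$. So $M$ is not finitely flattenable. Suppose that
$\fm^k\subset B+\bar B$ at $0$. The finitely many monomials of degrees
$k,\dots,k+K$ then lie in $B+\bar B$ at all nearby points. They span all
$K$-jets at any point other than $0$, contrary to the first condition in
\eqref{eq:nonflat}. So interpolation fails.

For approximation we use Euler's equation
\begin{equation}\label{eq:euler}
\tau^2y'(\tau)=y(\tau)-\tau.
\end{equation}
Its only power series solution at $0$ is the divergent series
$\hat y=\sum_{j\ge1}(j-1)!\,\tau^j$. Differentiating \eqref{eq:euler} and using
Taylor's formula, we find polynomials $P$ and $Q$ such that
\begin{equation}\label{eq:taylor}
\tau^{2K}y(\sigma)\equiv P(\sigma,\tau)y(\tau)+Q(\sigma,\tau)
\mod(\sigma-\tau)^{K+1}.
\end{equation}
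This holds for $y=\hat y$ and for every holomorphic solution near a point
$\tau_0\ne0$. The solution $E(\tau)=e^{-1/\tau}$ of the homogeneous equation
satisfies \eqref{eq:taylor} with $Q$ omitted.

Parametrize $\gamma$ with $\gamma(0)=0$. As $F\circ\gamma$ is an immersion,
there is a holomorphic germ $s$ on $\C^m$ with $s(F(\gamma(\tau)))=\tau$. Put
$\sigma=s\circ F$, so that $\sigma-\bar\sigma$ vanishes on $\gamma$. Let
$e_1,\dots,e_q$ generate $A$ as a $B$-module. By coherence they do so at all
points near $0$. For $u\in\C$ and $G\in\C^q$ put
\begin{equation*}
\rho(x,u,G)=\bar\sigma^{2K}u-P(\sigma,\bar\sigma)\bar u-Q(\sigma,\bar\sigma)
-(\sigma-\bar\sigma)^{K+1}\sum_jG_je_j,
\end{equation*}
and define the real-analytic submanifold
\begin{equation*}
M'=\bigl\{(F(x),u,G,e_1\rho,\dots,e_q\rho):
x\in\R^n,\ u\in\C,\ G\in\C^q\bigr\}.
\end{equation*}
The series $\hat y$ is real, and the $e_j$ generate $\C[[x]]$ over $\C[[z]]$.
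So by \eqref{eq:taylor} there is a formal $\hat G(z)$ such that
$H(z)=\bigl(z,\hat y(s(z)),\hat G(z),0\bigr)$ sends $M$ into $M'$.

Suppose that a convergent map with the same $1$-jet sends $M$ into $M'$. Its
first $m$ components form an automorphism of $M$. Composing with the inverse,
we may assume that they are the identity. We now regard $u$, $G$, and $\rho$ as
functions of $x$, so that $u$ and all the $e_j\rho$ lie in $B$. Work at
$x_0=\gamma(\tau_0)$ for a small $\tau_0\ne0$. There $\rho A\subset B$, so the
ideal $\fa=\rho A+\fm^{K+1}$ lies in $B+\fm^{K+1}$. Let $y$ solve
\eqref{eq:euler} near $\tau_0$. Modulo $\fa$ we have
\begin{equation*}
\bar\sigma^{2K}\bigl(u-y(\sigma)\bigr)\equiv
P\cdot\bigl(\bar u-y(\bar\sigma)\bigr),\qquad
\bar\sigma^{2K}E(\sigma)\equiv P\cdot E(\bar\sigma),
\end{equation*}
and hence
\begin{equation*}
\frac{u-y(\sigma)}{E(\sigma)}\equiv\frac{\bar u-y(\bar\sigma)}{E(\bar\sigma)}.
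\end{equation*}
The right side thus lies in $\bar B\cap(B+\fm^{K+1})$, so its differential
vanishes at $x_0$. Along $\gamma$, this says that $\bar u\circ\gamma$ satisfies
\eqref{eq:euler} at $\tau_0$. As $\tau_0$ is arbitrary, $\bar u\circ\gamma$ is
a convergent solution at $0$, which is a contradiction.
\end{proof}

The next lemma is an infinitesimal form of Poincar\'e's counting argument.

\begin{lemma}\label{lem:poincare}
Let $\Omega\subset J^K$ be a semialgebraic real-analytic submanifold. Suppose
that for each $F\in\Omega$ there is an ideal $\fa\subset\fm$ such that
\begin{equation*}
A=B+\bar B+\fa,\qquad A\ne B+\bar B+\fm^{K+1},
\end{equation*}
and such that, for each map $G$ with components in $\fa$, the jet of
$F+\epsilon G$ lies in $\Omega$ for small real $\epsilon$. Then the $K$-nonflat
jets contain an open dense subset of $\Omega$.
\end{lemma}

\begin{proof}
The jets that are not $K$-nonflat form a semialgebraic subset of $\Omega$, so
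it suffices to show that this subset has no interior. Suppose it does. By
semialgebraic choice, on some open subset of $\Omega$ there are polynomials
$\varphi$ and $\psi$ of degree at most $K$, depending differentiably on $F$,
with
\begin{equation*}
\varphi\circ F\equiv\psi\circ\bar F\mod\fm^{K+1},\qquad
d(\varphi\circ F)(0)\ne0.
\end{equation*}
Fix $F$, and choose $j$ with $\partial_j\varphi(0)\ne0$. For $a\in\fa$ and
$\lambda\in\{1,i\}$, replace $F_j$ by $F_j+\epsilon\lambda a$ and differentiate
in $\epsilon$. We obtain
\begin{equation*}
\lambda(\partial_j\varphi\circ F)\,a
-\bar\lambda(\partial_j\psi\circ\bar F)\,\bar a\in B+\bar B+\fm^{K+1}.
\end{equation*}
So $(\partial_j\varphi\circ F)a$ lies in this space. As
$\partial_j\varphi\circ F$ is a unit, we get $\fa\subset B+\bar B+\fm^{K+1}$,
contrary to the hypotheses.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
In each case we find a manifold $\Omega$ of jets of immersions as in
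Lemma~\ref{lem:poincare}, of codimension less than $n$, and a germ $F_0$ whose
$K$-jet map meets $\Omega$ transversally at $0$. This suffices. Indeed, we may
take $F_0$ polynomial and perturb it so that its jet at $0$ lies in the open
set $\Omega'\subset\Omega$ given by the lemma. Adding $x_j^D$ to the $j$th
component for $j\le n$, with $D$ large, makes $F_0$ finite. Finiteness is then
guaranteed by an open condition on the $k$-jet, for some $k>K$. For $F$ close
to $F_0$ in $C^k$, the points near $0$ with jet in $\Omega'$ form a nonempty
real-analytic submanifold of positive dimension, and Lemma~\ref{lem:euler}
applies at each of them. It also applies to all germs whose $k$-jet lies over
$\Omega'$ and is close to that of $F_0$.

\smallskip
\emph{Case (a).} Let $r=\lfloor3\sqrt c\rfloor$. Then $r\ge3$ and $r^2\ge6c$,
so that
\begin{equation*}
2r^2\ge3(r+2c),\qquad 2r+2r(r+c)\le30c^{3/2}\le n.
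\end{equation*}
Let $\Omega$ consist of the jets of immersions with $\dim\ker DF(0)=r$. It has
codimension $2r(r+c)$. Take $\fa=\fm^2$. Since $F$ is an immersion,
$A=B+\bar B+\fa$. It remains to choose $K$.

Let $a_j=\dim A/\fm^{j+1}$. After a linear change in $\C^m$, $r+c$ components
of $F$ lie in $\fm^2$. So the image of $B$ in $A/\fm^{j+1}$ has dimension at
most $b_j$, where
\begin{equation*}
\sum_jb_jt^j=\frac1{(1-t)^{n-r+1}(1-t^2)^{r+c}}
=\frac1{(1+t)^{r+c}(1-t)^c}\sum_ja_jt^j.
\end{equation*}
For $t=r/(r+2c)$, the logarithm of $(1+t)^{r+c}(1-t)^c$ equals
\begin{equation*}
\frac{r+2c}2\bigl((1+t)\log(1+t)+(1-t)\log(1-t)\bigr)
\ge\frac{r+2c}2\,t^2\ge\frac34>\log2.
\end{equation*}
Hence $a_K>2b_K$ for some $K$, and then $A\ne B+\bar B+\fm^{K+1}$.

For $F_0$, take coordinates $(\zeta,u,v)$ on $\R^n$, where $\zeta\in\C^r$, $u$
is a complex $(r+c)\times r$ matrix, and $v$ is real. Put
\begin{equation*}
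F_0=(\zeta,\ \Re u,\ \Im u,\ v,\ u\bar\zeta).
\end{equation*}
The equations of $\Omega$ pull back to $u=0$, so $F_0$ is transverse to
$\Omega$.

\smallskip
\emph{Case (b).} Write $F=(F',F'')$, with $n-1$ and $c+1$ components, and
assume that $\partial F'/\partial(x_2,\dots,x_n)$ is invertible at $0$. Let $L$
be the complex vector field with $LF'=0$ and $Lx_1=1$. Its kernel in $A$ is
$B_0=\C\{F'\}\subset B$. Let $\mathcal W$ be the set of words in $L$ and
$\bar L$ of length at most $w-2$, including the empty word. It has
$q=2^{w-1}-1$ elements. Let $\Omega$ consist of the jets of such immersions for
which:
\begin{enumerate}[(1)]
\item the functionals $u\mapsto(W\bar Lu)(0)$, $W\in\mathcal W$, are linearly
independent on $B_0$;
\item $(WLF'')(0)=0$ for all $W\in\mathcal W$.
\end{enumerate}
Condition (1) is open. By its conjugate, (2) is a system of independent linear
equations for $F''$. So for any $K\ge w$, the set $\Omega$ is a submanifold of
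codimension $2(c+1)q<n$.

Give $L$ and $\bar L$ weight $1$, and give each $\partial/\partial x_i$ weight
$w$. Let $\fa_j$ be the set of $u\in A$ such that $(Xu)(0)=0$ for every product
$X$ of these fields of total weight less than $j$. By Leibniz's rule the
$\fa_j$ are ideals with $\fa_i\fa_j\subset\fa_{i+j}$. They are invariant under
conjugation, $\fa_1=\fm$, and $L\fa_j\subset\fa_{j-1}$. We take $\fa=\fa_w$.
This is the common kernel of evaluation at $0$ and of the functionals given by
$WL$ and $W\bar L$, $W\in\mathcal W$. So (1) and its conjugate give
$A=B_0+\bar B_0+\fa$.

Condition (2) says that the components of $LF''$ lie in $\fa_{w-1}$. If we
replace $F$ by $F+\epsilon G$, where $G$ has components in $\fa$, then $L$
changes by a field with coefficients in $\fa_{w-1}$. The new field and its
conjugate still map $\fa_j$ into $\fa_{j-1}$ for $j\le w$, and the new $LF''$
still has components in $\fa_{w-1}$. So (2) persists.

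Next we choose $K$. Let $a_j=\dim A/\fa_{j+1}$, with $a_j=0$ for $j<0$, and let
$b_j$ be the dimension of the image of $B$ in $A/\fa_{j+1}$. The map
$L\colon A/\fa_{j+1}\to A/\fa_j$ is onto and kills $B_0$. So the image of $B_0$
in $A/\fa_{j+1}$ has dimension at most $a_j-a_{j-1}$. By (1) and (2), each
$F''_i$ differs from an element of $B_0$ by some $P_i\in\fa_w$. Modulo
$\fa_{j+1}$, the ring $B$ is the sum of the spaces $B_0P^\alpha$, and the image
of $B_0P^\alpha$ has dimension at most
$a_{j-w|\alpha|}-a_{j-w|\alpha|-1}$. Hence, for $0<t<1$,
\begin{equation*}
2\sum_jb_jt^j\le\theta\sum_ja_jt^j,\qquad
\theta=\frac{2(1-t)}{(1-t^w)^{c+1}}.
\end{equation*}
Take $t=\frac12(1+\frac1w)$. Then $(c+1)t^w<e(c+1)2^{-w}<1/w$, so $\theta<1$
and $\sum_j(a_j-2b_j)t^j\ge1-\theta$. We have $a_j\le\binom{n+j}j$. Choose
$K\ge w$ with $\sum_{j>K}\binom{n+j}jt^j<1-\theta$. For every $F\in\Omega$ we
then have $a_j>2b_j$ for some $j\le K$. Since $\fm^{K+1}\subset\fa_{j+1}$, it
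follows that $A\ne B+\bar B+\fm^{K+1}$.

It remains to construct $F_0$. Let $\Gamma$ be the simply connected free
nilpotent Lie group of step $w-1$ on two generators $X$ and $Y$, which we
regard as left-invariant fields. Its dimension is less than $2^w$, so we can
write
\begin{equation*}
\R^n=\Gamma\times\C^{(c+1)q}\times\R^d
\end{equation*}
with $d\ge0$. Take a coordinate $x_1$ on $\Gamma$ with $Xx_1=1$ and $Yx_1=0$.
Let $L=X+iY$, and let $F'$ consist of $n-1$ independent first integrals of $L$
vanishing at $0$.

Suppose that a linear combination of the $W\bar L$, evaluated at the identity,
kills all first integrals of $L$ on $\Gamma$. Straightening $L$ in holomorphic
coordinates shows that this functional has the form $\xi\circ L$, where $\xi$
is a distribution supported at the identity. Such distributions form the
universal enveloping algebra of the complexified Lie algebra of $\Gamma$. That
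algebra is graded, and in degrees less than $w$ it agrees with the free
associative algebra on $L$ and $\bar L$. There a nontrivial combination of
words ending in $\bar L$ cannot equal a combination of words ending in $L$.
This proves (1).

By conjugation the functionals given by the $WL$ are independent. So there are
real-analytic germs $u_W$ on $\Gamma$, vanishing at the identity, with
$(W'Lu_W)(0)=\delta_{WW'}$. Let $s_{i,W}$ be the coordinates on $\C^{(c+1)q}$,
and put $F''_i=\sum_Ws_{i,W}u_W$. At the points $(0,s,0)$ we have
$WLF''_i=s_{i,W}$. So the jet map of $F_0=(F',F'')$ meets $\Omega$
transversally at $0$. Finally, $DF'$ has rank $n-1$, so the complex tangents of
all nearby embeddings have dimension at most one.
\end{proof}

The formal map in Lemma~\ref{lem:euler} is not an equivalence, and the
following remains open.

\begin{question}
Does formal equivalence imply biholomorphic equivalence in general for
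$n$-dimensional submanifolds of $\C^m$ when $m>n>\beta(m-n)$?
\end{question}

\end{document}
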